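\documentclass[12pt]{article}

\usepackage[margin=1in,a4paper]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\HT}{\mathrm{HT}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\wo}{\smallsetminus}

\begin{document}

\title{A short proof of the Razumov--Stroganov formula for half-turn
symmetric alternating-sign matrices of odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Razumov and Stroganov wrote the partition function of half-turn symmetric
square ice of odd size in terms of the two factors found by Kuperberg for
even size. We show that, for either parity, the half-turn symmetric
partition function is a specialization of the ordinary domain wall
partition function of the same size, with the overall parameter $a$
replaced by $\sqrt a$. The proof is a count of the roots of a polynomial in
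one variable. The formulas of Kuperberg and of Razumov and Stroganov then
follow by adding and subtracting rows and columns of the Izergin--Korepin
determinant.
\end{abstract}

\section{Introduction}

A square matrix with entries in $\{0, 1, -1\}$ is an alternating-sign
matrix if the nonzero entries of every row and of every column read $1, -1,
1, \ldots, -1, 1$. A formula for the number of these matrices was
conjectured by Mills, Robbins and Rumsey \cite{MilRobRum83} and proved by
Zeilberger \cite{Zei96}. Kuperberg derived it from the Izergin--Korepin
determinant for square ice \cite{Kup96}, and extended the method to several
symmetry classes \cite{Kup02}. For half-turn symmetric matrices of even
order he found that the partition function splits into two factors.

The odd order was settled by Razumov and Stroganov
\cite[Theorem~1]{RazStr06}, who obtained a bilinear expression in
Kuperberg's factors. The difficulty is that the usual recursive relations
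give one value too few for interpolation in a spectral parameter. Razumov
and Stroganov supply the missing information by computing the leading terms
of three partition functions. This takes the inversion generating functions
of ordinary and of half-turn symmetric permutations, and a further
recursive relation, obtained by moving the central line through the
lattice. An ansatz is then fitted to the leading terms. Their model was
later used by Aval and Duchon \cite{AvaDuc10}, and another two-term formula
was found for a different symmetry class in \cite{BehFisKon17}, but we know
of no second proof of the theorem.

This paper gives a proof in which no leading term is computed. It rests on
two observations, which we have not found in the literature. First, the
bilinear expression is a single domain wall partition function with overall
parameter $\sqrt a$, so that both sides of the formula are sums over
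alternating-sign matrices. Second, if the parameters of the noncentral rows
are rescaled together with that of the central column, the usual recursive
relations give enough values for interpolation in the scale factor. The
only exception is the order three, where there are three symmetric matrices
to write down.

In Section 2 we fix the notation and state the two classical results on
domain wall square ice that we quote: the exchange property of two rows and
the Izergin--Korepin formula. Kuperberg's factorization is not assumed.

In Section 3 we identify the half-turn symmetric partition function with a
domain wall one (Theorem \ref{t:1}) and deduce the Razumov--Stroganov
formula for arbitrary values of all parameters (Theorem \ref{t:2}).

In Section 4 we recall briefly how the formula yields the enumerations.

\section{Square ice with domain wall boundary}

\subsection{Definition of the model}

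Following Kuperberg, we write
\[
\bar t = t^{-1}, \qquad \sigma(t) = t - \bar t, \qquad
\alpha(t) = \sigma(at) \, \sigma(a \bar t).
\]
All parameters are indeterminates until they are specialized.

Take $n$ horizontal lines, numbered from the top, and $n$ vertical lines,
numbered from the left. A state is an orientation of the edges of this grid
with two incoming edges at each of the $n^2$ vertices, the external
horizontal edges pointing inwards and the external vertical edges outwards.
States are identified with $n \times n$ alternating-sign matrices in the
usual way \cite{Kup96}. Namely, the entries sit at the vertices; a
horizontal edge points right or left according as the entries to its left
sum to $0$ or $1$, and a vertical edge points up or down according as the
entries above it sum to $0$ or $1$.

Row $j$ carries a spectral parameter $x_j$ and column $k$ a spectral
parameter $y_k$. Their common vertex has the weight
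\[
\begin{array}{ll}
\sigma(a^2) & \mbox{for an entry $1$ or $-1$,} \\[.2em]
\sigma(a x_j \bar y_k) & \mbox{for an entry $0$ with arrows right and up,
or left and down,} \\[.2em]
\sigma(a \bar x_j y_k) & \mbox{for an entry $0$ with arrows left and up, or
right and down.}
\end{array}
\]
Multiplying over the vertices and summing over the states, one obtains the
partition function $Z(n; \bm x, \bm y)$, with $Z(0) = 1$. We write $Z_b$
when the overall parameter $a$ is replaced by $b$, and $\bm x \wo x_j$ for
the vector $\bm x$ with $x_j$ deleted.

\subsection{Properties of the partition function}

The first result that we quote is the \emph{exchange property}. Take two
adjacent rows, with their four external edges pointing inwards, and fix in
any way the vertical edges just above and just below this strip. Then the
total weight of all fillings of the strip is symmetric in the parameters of
the two rows. The same is true for two adjacent columns with outward
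external edges. This is the standard consequence of the Yang--Baxter
equation, obtained by pushing an auxiliary crossing from one end of the
strip to the other; see \cite{Kor82, Kup96} or
\cite[Section~4.2]{AvaDuc10}.

The second is the \emph{Izergin--Korepin formula} \cite{Kor82, Ize87}, in
the normalization of \cite[Theorem~10]{Kup02}:
\begin{equation}
Z(n; \bm x, \bm y) = \Lambda(n) \det M(n), \label{e:ik}
\end{equation}
where
\[
\Lambda(n) = \frac{\prod_{j,k = 1}^n \alpha(x_j \bar y_k)}
{\prod_{1 \le j < k \le n} \sigma(\bar x_j x_k) \, \sigma(y_j \bar y_k)},
\qquad
M(n) = \left( \frac{\sigma(a^2)}{\alpha(x_j \bar y_k)} \right)_{j,k=1}^n.
\]

The next lemma is also classical, part (c) being Korepin's recursive
relation.

\begin{lemma} \label{l:1}
The function $Z(n; \bm x, \bm y)$ has the following properties.
\begin{itemize}
\item[\rm (a)] It is symmetric in $x_1, \ldots, x_n$ and symmetric in $y_1,
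\ldots, y_n$.
\item[\rm (b)] It is multiplied by $(-1)^{n-1}$ when one spectral parameter
changes sign, and is unchanged when all spectral parameters are inverted.
\item[\rm (c)] If $y_1 = a x_1$, then
\[
Z(n; \bm x, \bm y) = \sigma(a^2) \prod_{k=2}^n \bigl[ \sigma(a \bar x_1
y_k) \, \sigma(a \bar x_k y_1) \bigr] \, Z(n-1; \bm x \wo x_1, \bm y \wo
y_1).
\]
\end{itemize}
\end{lemma}

\begin{proof}
The exchange property gives (a). A row or column has an odd number of
nonzero entries, and $\sigma$ is an odd function; this gives the sign in
(b). Turning a matrix upside down interchanges the two kinds of zeros, so
inverting the spectral parameters has the same effect as reversing $\bm x$,
and by (a) this changes nothing. If $y_1 = a x_1$, a zero in the top left
corner has the weight $\sigma(1) = 0$. So this entry may be taken to be
$1$, and the rest of the first row and column consists of zeros of the
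second kind. What remains is an arbitrary alternating-sign matrix of order
$n-1$, which proves (c).
\end{proof}

\section{Half-turn symmetric square ice}

\subsection{The model for matrices of either parity}

Let $n = 2m$ or $n = 2m+1$, and put $k' = n+1-k$. An alternating-sign
matrix $A$ of order $n$ is half-turn symmetric if $A_{j'k'} = A_{jk}$ for
all $j, k$, that is, if its state is invariant under rotation by
$180^\circ$. For odd $n$ the middle row is then a palindrome with sum $1$,
so the central entry is $\pm 1$.

Take independent parameters $\bm x = (x_1, \ldots, x_{n-m})$ and $\bm y =
(y_1, \ldots, y_{n-m})$, and label the remaining lines by $x_{k'} = x_k$
and $y_{k'} = y_k$. In a symmetric state the opposite vertices $(j,k)$ and
$(j',k')$ have equal weights. The weight of the state is defined as the
product over one representative of each pair of opposite vertices, the
central vertex being omitted. The sum of these weights is $Z_\HT(n; \bm x,
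\bm y)$; in particular, $Z_\HT(0) = Z_\HT(1) = 1$. If the representatives
are the first $m$ columns and, for odd $n$, the lower half of the middle
column, this is exactly the model of \cite{Kup02} for even $n$ and that of
\cite{RazStr06} for odd $n$.

The following properties appear in those two papers. The freedom in the
choice of representatives makes them quick to prove.

\begin{lemma} \label{l:2}
For $n \ge 2$ the function $Z_\HT(n; \bm x, \bm y)$ has the following
properties.
\begin{itemize}
\item[\rm (a)] It is symmetric in $x_1, \ldots, x_m$ and symmetric in $y_1,
\ldots, y_m$.
\item[\rm (b)] It is multiplied by $(-1)^{n-1}$ under $x_1 \to -x_1$, and
is unchanged when all spectral parameters are inverted.
\item[\rm (c)] If $y_1 = a x_1$, then $Z_\HT(n; \bm x, \bm y) = R \,
Z_\HT(n-2; \bm x \wo x_1, \bm y \wo y_1)$, where
\[
R = \sigma^2(a^2) \prod_{k=2}^{n-1} \sigma(a \bar x_1 y_k) \, \sigma(a \bar
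x_k y_1).
\]
\end{itemize}
\end{lemma}

\begin{proof}
For $k < m$ the strip formed by rows $k$ and $k+1$ has no vertex in common
with the opposite strip. Include its vertices among the representatives,
and fix all edges that are not interior to one of the two strips. The first
strip can then be filled arbitrarily, and it determines the second. The
exchange property gives the symmetry in $x_k$ and $x_{k+1}$. Columns are
treated in the same way, and (a) follows.

With the first row among the representatives, $x_1$ occurs only in that
row, which gives the sign in (b). Turning the matrices upside down
preserves the half-turn symmetry and the labels of the rows, and
interchanges the two kinds of zeros. This gives the rest of (b).

If $y_1 = a x_1$, only matrices with $A_{11} = A_{nn} = 1$ contribute. The
corners $(1,1)$ and $(n,1)$ have the weights $\sigma(a^2)$ and $\sigma(a
\bar x_1 y_1) = \sigma(a^2)$, and the vertices $(1,k)$ and $(k,1)$ with $1
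< k < n$ give the other factors of $R$. Inside the border stands an
arbitrary half-turn symmetric alternating-sign matrix of order $n-2$.
\end{proof}

\subsection{Reduction to the domain wall model}

Introduce square roots of the independent parameters,
\[
a = b^2, \qquad x_k = u_k^2, \qquad y_k = v_k^2 \qquad (1 \le k \le n-m),
\]
and complete them to vectors of length $n$ by
\[
u_{k'} = \rmi u_k, \qquad v_{k'} = \rmi v_k \qquad (1 \le k \le m),
\]
where $\rmi^2 = -1$. Thus $(u_k^2, v_k^2) = \pm (x_k, y_k)$ for every $k
\le n$, with the same sign in both places. Define
\[
Y(n) = Z_b(n; (u_1, \ldots, u_n), (v_1, \ldots, v_n)).
\]
This is a sum over \emph{all} alternating-sign matrices of order $n$. It is
tied to the weights with parameter $a$ by the duplication formula
\begin{equation}
\sigma(t) \, \sigma(\pm \rmi t) = \pm \rmi \, \sigma(t^2). \label{e:dup}
\end{equation}

\begin{lemma} \label{l:3}
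For $n \ge 2$, as a function of the independent $u_k$ and $v_k$, the sum
$Y(n)$ has the following properties.
\begin{itemize}
\item[\rm (a)] It is symmetric in $u_1, \ldots, u_m$ and symmetric in $v_1,
\ldots, v_m$.
\item[\rm (b)] It is multiplied by $(-1)^{n-1}$ under $u_1 \to \rmi u_1$,
and is unchanged when all independent $u_k$ and $v_k$ are inverted.
\item[\rm (c)] If $v_1 = b u_1$, then $Y(n) = R \, Y(n-2)$, where $R$ is
the factor in Lemma \ref{l:2} and $Y(n-2)$ is formed without $u_1$ and
$v_1$.
\end{itemize}
\end{lemma}

\begin{proof}
We use Lemma \ref{l:1}, which gives (a) at once. The substitution $u_1 \to
\rmi u_1$ takes the pair $(u_1, \rmi u_1)$ to $(\rmi u_1, -u_1)$, which is
a transposition and one change of sign. Inverting the independent
parameters takes each of the $2m$ pairs $(t, \rmi t)$ to $(\bar t, \rmi
\bar t)$. This amounts to inverting all $2n$ parameters and changing $2m$
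signs, and (b) follows.

If $v_1 = b u_1$, then also $v_n = b u_n$. Remove $(u_1, v_1)$ and then
$(u_n, v_n)$ by Lemma \ref{l:1}(a) and (c). This leaves $Y(n-2)$
multiplied by
\[
\sigma^2(a) \, \sigma(\rmi a) \, \sigma(-\rmi a) \prod_{k=2}^{n-1}
\sigma(b \bar u_1 v_k) \, \sigma(-\rmi b \bar u_1 v_k) \,
\sigma(b \bar u_k v_1) \, \sigma(\rmi b \bar u_k v_1).
\]
By (\ref{e:dup}) this is $\sigma^2(a^2) \prod_{k=2}^{n-1} \sigma(a \bar x_1
v_k^2) \, \sigma(a \bar u_k^2 y_1)$, which equals $R$ because the signs of
$u_k^2$ and $v_k^2$ cancel.
\end{proof}

\begin{theorem} \label{t:1}
For every $m \ge 0$,
\[
Z_\HT(2m; \bm x, \bm y) = Y(2m), \qquad
\sigma(a) \, Z_\HT(2m+1; \bm x, \bm y) = Y(2m+1).
\]
\end{theorem}

\begin{proof}
We use induction on the order $n$. For $n = 0, 1$ the statement holds,
since $Y(0) = 1$ and $Y(1) = \sigma(b^2)$. Let $n \ge 2$, and let $D$ be
the difference of the two sides. By the induction hypothesis and part (c)
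of Lemmas \ref{l:2} and \ref{l:3}, $D$ vanishes for $v_1 = b u_1$. By parts
(a) and (b), it therefore vanishes whenever
\[
v_k = \omega \, b^{\pm 1} u_j, \qquad \omega^4 = 1, \qquad 1 \le j, k \le
m.
\]
Now multiply $u_1, \ldots, u_m$ by a new variable $s$, and, if $n$ is odd,
\emph{multiply $v_{m+1}$ by $s$ as well}. Then $D$ becomes a Laurent
polynomial $D(s)$ over the field of rational functions of the old
variables. It has the $8m^2$ distinct nonzero roots $s = \omega \, b^{\pm
1} \bar u_j v_k$.

To bound its degree, call a vertex $(j,k)$ \emph{active} if the ratio $u_j
\bar v_k$ now depends on $s$. For even $n$ all $4m^2$ vertices are active.
For odd $n$ the active vertices are the centre and the $4m^2$ vertices
outside the middle row and column. Suppose that a matrix has $d$ zeros at
active vertices. In $Y(n)$ each of them contributes a combination of $s$
and $s^{-1}$. In $Z_\HT(n)$ they form $d/2$ opposite pairs, each
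contributing a combination of $s^2$ and $s^{-2}$. In both cases the weight
of the matrix contains only powers of $s$ between $s^{-d}$ and $s^d$.

For $n = 2m$ at least $2m$ entries are nonzero, so $d \le 4m^2 - 2m$. For
$n = 2m+1$ let $e$ be the central entry. The entries outside the middle row
and column sum to $2m - 1 + e$. Hence at least $2m - 1 + e + |e| \ge 2m-1$
of the $4m^2 + 1$ active entries are nonzero, and $d \le 4m^2 - 2m + 2$.
Unless $n = 3$, we thus have $d < 4m^2$ for all matrices. A nonzero $D(s)$
would then have fewer than $8m^2$ nonzero roots, so $D = 0$.

For $n = 3$ we have $d \le 4$ and eight roots, so one more root suffices.
We show that $D$ vanishes for $v_2 = b u_2$, which gives the ninth root $s
= b u_2 \bar v_2$. Put $t = x_1 \bar y_1$, $p = \bar x_2 y_1$ and $q = \bar
x_1 y_2$. The identity matrix, its mirror image and, for order three, the
matrix with central entry $-1$ give
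\begin{align*}
Z_\HT(2) &= \sigma(a^2) \bigl[ \sigma(a \bar t) + \sigma(at) \bigr], \\
Z_\HT(3) &= \sigma(a^2) \bigl[ \sigma(a \bar t) \sigma(ap) \sigma(aq) +
\sigma(at) \sigma(a \bar p) \sigma(a \bar q) + \sigma(at) \sigma(a^2)
\sigma(a \bar t) \bigr].
\end{align*}
If $v_2 = b u_2$, then $a \bar t = pq$, and the identity $\sigma(a \bar p)
\sigma(a \bar q) + \sigma(a^2) \sigma(pq) = \sigma(ap) \sigma(aq)$ gives
$Z_\HT(3) = \sigma(ap) \sigma(aq) Z_\HT(2)$.\footnote{This is the smallest
case of the additional recursive relation of \cite[Section~3.4]{RazStr06}.
No other case is needed here.} On the other side, removing $(u_2, v_2)$ by
Lemma \ref{l:1} and using (\ref{e:dup}), we get $Y(3) = \sigma(a)
\sigma(ap) \sigma(aq) Y(2)$. Since $Y(2) = Z_\HT(2)$, the difference
vanishes, as required.
\end{proof}

\subsection{Main theorem}

Kuperberg's second factor is the quotient
\[
Z^{(2)}_\HT(2m; \bm x, \bm y) = \frac{Z_\HT(2m; \bm x, \bm y)}{Z(m; \bm x,
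\bm y)}.
\]

\begin{theorem}[Razumov and Stroganov] \label{t:2}
Let $m \ge 0$, $\bm x = (x_1, \ldots, x_{m+1})$ and $\bm y = (y_1, \ldots,
y_{m+1})$. Then
\begin{align}
Z_\HT(2m+1; \bm x, \bm y) = {} & \frac{a x_{m+1} y_{m+1}}{\sigma(a) (a
x_{m+1} + y_{m+1}) (a y_{m+1} + x_{m+1})} \notag \\
& \times \Bigl[ Z(m+1; \bm x, \bm y) \, Z^{(2)}_\HT(2m; \bm x \wo x_{m+1},
\bm y \wo y_{m+1}) \notag \\
& \qquad + Z(m; \bm x \wo x_{m+1}, \bm y \wo y_{m+1}) \, Z^{(2)}_\HT(2m+2;
\bm x, \bm y) \Bigr]. \label{e:main}
\end{align}
\end{theorem}

\begin{proof}
We evaluate $Y(n)$ by formula (\ref{e:ik}) with the parameter $b$. Put
$\beta(t) = a + \bar a - t - \bar t$. Then $\sigma(bt) \sigma(b \bar t) =
\beta(t^2)$ and
\begin{equation}
\beta(t) \beta(-t) = \alpha(t), \qquad
\frac{\sigma(b^2)}{\beta(\pm t)} = \frac{\sigma(a^2)}{\alpha(t)} \pm
\frac{\sigma(a) (t + \bar t)}{\alpha(t)}. \label{e:beta}
\end{equation}
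For $t = x_j \bar y_k$ the first term on the right is the entry $M_{jk}$ of
the matrix in (\ref{e:ik}). Denote the second fraction by $N_{jk}$, and let
$N(l) = (N_{jk})_{j,k=1}^l$.

Let $n = 2m+1$. The numerator of the prefactor in (\ref{e:ik}) is
$\prod_{j,k=1}^n \beta(u_j^2 \bar v_k^2)$, which by (\ref{e:beta}) equals
\[
\prod_{j,k=1}^m \alpha^2(x_j \bar y_k) \cdot \prod_{j=1}^m \alpha(x_j \bar
y_{m+1}) \, \alpha(x_{m+1} \bar y_j) \cdot \beta(x_{m+1} \bar y_{m+1}).
\]
The denominator is the product of $F_{jk} = \sigma(\bar u_j u_k) \sigma(v_j
\bar v_k) = F_{kj}$ over all unordered pairs $\{j, k\}$. For $k \le m$ one
has $F_{kk'} = \sigma(\rmi) \sigma(-\rmi) = 4$, and (\ref{e:dup}) gives
$F_{jk} F_{jk'} = \sigma(\bar x_j x_k) \sigma(y_j \bar y_k)$ for $j \ne k,
k'$. So the denominator is $4^m$ times the product of the denominators of
$\Lambda(m)$ and $\Lambda(m+1)$, and the prefactor is
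\[
\frac{\Lambda(m) \, \Lambda(m+1)}{4^m \, \beta(-x_{m+1} \bar y_{m+1})}.
\]

For the determinant, write $M = M(m)$, $N = N(m)$ and
\[
M(m+1) = \begin{pmatrix} M & f \\ g & h \end{pmatrix}, \qquad
N(m+1) = \begin{pmatrix} N & \tilde f \\ \tilde g & \tilde h \end{pmatrix}.
\]
List both rows and columns in the order $1, \ldots, m$; $1', \ldots, m'$;
$m+1$. By (\ref{e:beta}), the Izergin--Korepin matrix of $Y(2m+1)$ is the
first of the matrices
\[
\begin{pmatrix}
M + N & M - N & f + \tilde f \\
M - N & M + N & f - \tilde f \\
g + \tilde g & g - \tilde g & h + \tilde h
\end{pmatrix},
\qquad
\begin{pmatrix}
M & 0 & f \\
0 & N & \tilde f \\
g & \tilde g & h + \tilde h
\end{pmatrix}.
\]
Replace the first two block rows by their half-sum and half-difference, and
do the same with the block columns.\footnote{This is the usual reduction of
a centrosymmetric matrix. Kuperberg \cite{Kup02} applies such a reduction
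to other specializations of his determinants.} This divides the determinant
by $4^m$ and produces the second matrix. Splitting its last row as $(g, 0,
h) + (0, \tilde g, \tilde h)$, we obtain
\begin{equation}
Y(2m+1) = \frac{\Lambda(m) \, \Lambda(m+1)}{\beta(-x_{m+1} \bar y_{m+1})}
\bigl[ \det M(m+1) \det N(m) + \det M(m) \det N(m+1) \bigr]. \label{e:odd}
\end{equation}

For $n = 2m$ the calculation is the same with the middle row and column
absent, and it gives $Y(2m) = \Lambda^2(m) \det M(m) \det N(m)$. By Theorem
\ref{t:1} and (\ref{e:ik}) this means that, for every $m$,
\begin{equation}
Z^{(2)}_\HT(2m) = \Lambda(m) \det N(m), \label{e:even}
\end{equation}
which is Kuperberg's formula \cite[Theorem~10]{Kup02}. It remains to
substitute (\ref{e:ik}), (\ref{e:even}) and $Y(2m+1) = \sigma(a)
Z_\HT(2m+1)$ into (\ref{e:odd}), and to note that $\beta(-x \bar y) = (ax +
y)(ay + x)/(axy)$.
\end{proof}

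\section{Enumeration results}

The results of this section are those of \cite{RazStr06}, and are not used
above.

\subsection{The two values of the central entry}

Let $Z^{(\pm)}_\HT$ be the contribution to $Z_\HT(2m+1)$ of the matrices
with central entry $\pm 1$. Let $P$ and $Q$ be the first and second
products in the brackets of (\ref{e:main}), and put $t = x_{m+1} \bar
y_{m+1}$. Then (\ref{e:main}) reads
\[
\sigma(a) (a + \bar a + t + \bar t) \bigl( Z^{(+)}_\HT + Z^{(-)}_\HT \bigr)
= P + Q.
\]
As in \cite{AvaDuc10}, we separate the two contributions by their parity in
$x_{m+1}$. The left half of the middle row has an even number of nonzero
entries exactly when the central entry is $1$. Hence $x_{m+1} \to -x_{m+1}$
multiplies $Z^{(\pm)}_\HT$ by $\pm (-1)^m$. By Lemmas \ref{l:1} and
\ref{l:2} it multiplies $P$ by $(-1)^m$ and $Q$ by $-(-1)^m$. The equation
therefore splits into two, with the solution
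\begin{equation}
Z^{(+)}_\HT = \frac{(a + \bar a) P - (t + \bar t) Q}{\sigma(a) \,
\alpha(t)}, \qquad
Z^{(-)}_\HT = \frac{(a + \bar a) Q - (t + \bar t) P}{\sigma(a) \,
\alpha(t)}. \label{e:pm}
\end{equation}
This is Theorem 2 of \cite{RazStr06}.

\subsection{1-enumerations}

Let $A(n)$, $A_\HT(n)$ and $A^{(\pm)}_\HT(2m+1)$ be the numbers of matrices
in the corresponding sums. For $a = \rme^{\rmi \pi/3}$ and all spectral
parameters equal to $1$, every vertex has the weight $\rmi \sqrt 3$, and
(\ref{e:main}) becomes
\[
3 A_\HT(2m+1) = \frac{A(m+1)}{A(m)} A_\HT(2m) + \frac{A(m)}{A(m+1)}
A_\HT(2m+2).
\]
By the product formulas for $A(m)$ and $A_\HT(2m)$ \cite{Zei96, Kup02}, the
two terms on the right are $\frac{3m+1}{2m+1}$ and $\frac{3m+2}{2m+1}$
times the number $m! \, (3m)! \, A_\HT(2m) / [(2m)!]^2$. Together with
(\ref{e:pm}) this gives
\[
A_\HT(2m+1) = \frac{m! \, (3m)!}{[(2m)!]^2} \, A_\HT(2m), \qquad
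\frac{A^{(-)}_\HT(2m+1)}{A^{(+)}_\HT(2m+1)} = \frac{m}{m+1}.
\]
The first equality is the conjecture recorded by Robbins \cite{Rob00} that
Razumov and Stroganov proved.

\end{document}
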